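# A short proof of the sharp dimension bounds for attractors of damped wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyin, Kostianko and Zelik proved that the attractor of a wave system with small damping $\gamma$ in a bounded domain of $\mathbb R^d$, $d\ge2$, has fractal dimension $O(\gamma^{-d})$, and that this order is sharp. Their proof uses the Cwikel–Lieb–Rozenblum inequality for $d\ge3$ and Strichartz estimates for $d=2$. We derive both cases from one elementary Fourier inequality, proved here in a few lines. The constants improve. In the plane the bound requires only the $L^2$ norm of $f'(u)$ and no regularity of the boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain with first Dirichlet eigenvalue $\lambda_1$. We consider the system

$$\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=g,\qquad u|_{\partial\Omega}=0,\qquad u=(u_1,\dots,u_N),\tag{1}$$

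with $g\in L^2$ and $f\in C^1(\mathbb R^N;\mathbb R^N)$. We assume

$$|f'(u)|\le C(1+|u|^q),\tag{2}$$

where $q=2/(d-2)$ if $d\ge3$ and $q<\infty$ is arbitrary if $d=2$. For $d=1$ there is no growth condition. Matrices carry the operator norm, $\|\cdot\|_p$ is the $L^p$ norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$.

By (2) and the Sobolev embedding, $u\mapsto f(u)$ is a $C^1$ map from $H^1_0$ to $L^2$. So (1) generates a local semiflow of $C^1$ maps $S(t)$ on the energy space $E=H^1_0\times L^2$, with norm $\|(\varphi,\psi)\|_E^2=\|\nabla\varphi\|^2+\|\psi\|^2$. Under the dissipativity conditions recalled in Section 6 it has a global attractor $\mathscr A$ [BV, T].

### Known results

Ghidaglia and Temam [GT] proved that the attractor is finite-dimensional. Prizzi [P] estimated its dimension for $d=3$ by means of the Cwikel–Lieb–Rozenblum (CLR) inequality. The best bounds I know for small $\gamma$ are those of Ilyin, Kostianko and Zelik [IKZ], whose proofs take $\gamma^2\le2\lambda_1$. Their main theorem [IKZ, Theorem 3.1] states that for $d\ge3$

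$$\dim_F\mathscr A\le 8^d\Big(\frac d{d-2}\Big)^{d/2}L_{0,d}\;\frac N{\gamma^{d}}\,\sup_{\mathscr A}\|f'(u)\|_d^d.\tag{3}$$

Here $L_{0,d}$ is the CLR constant. By Weyl's asymptotics it is at least

$$\sigma_d:=(2\pi)^{-d}\,\big|\{\xi\in\mathbb R^d:|\xi|<1\}\big|.$$

In low dimensions they prove the following [IKZ, Theorem 4.2].

- For $d=2$ and smooth $\Omega$, $\dim_F\mathscr A\le\frac{128}\pi N|\Omega|\gamma^{-2}B_\infty^2$. Here $B_\infty$ is the largest long-time average of $\|f'(u)\|_\infty$ on $\mathscr A$, and it is controlled by a Strichartz estimate.
- For $\Omega=(0,\ell)$, $\dim_F\mathscr A\le n^*$. Here $n^*\ge1$ solves $n=A_1\ln(en)$, with $A_1=\frac{8N\ell}{\pi\gamma}\sup_{\mathscr A}\|f'(u)\|_\infty$.

They also give systems with $\dim_F\mathscr A\ge c\gamma^{-d}$.

### The result

Let $K\subset E$ be any nonempty compact set with $S(t)K=K$ for all $t\ge0$, for instance $K=\mathscr A$. Put $p=d$ if $d\ge2$ and $p=\infty$ if $d=1$. Define

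$$B=\liminf_{t\to\infty}\ \sup_{(u(0),\partial_tu(0))\in K}\ \frac1t\int_0^t\|f'(u(\tau))\|_p\,d\tau,\qquad\text{so that}\quad B\le\sup_K\|f'(u)\|_p<\infty .$$

**Theorem 1.** *Let $0<\gamma\le2\sqrt{\lambda_1}$.*

*(a) If $d\ge3$, then* $\displaystyle\ \dim_FK\le\frac{2\sigma_d}{d-2}\,N\Big(\frac{4\sqrt2\,B}\gamma\Big)^d.$

*(b) If $d=2$, then* $\displaystyle\ \dim_FK\le\frac{32}\pi\,N\Big(\frac B\gamma\Big)^2.$

*(c) If $\Omega=(0,\ell)$, then* $\displaystyle\ \dim_FK\le A\ln_+\frac{eA}{2N}$, *where* $\displaystyle A=\frac{8N\ell B}{\pi\gamma}$.

Theorem 1 contains all three upper bounds of [IKZ].

- The constant in (3) exceeds that in (a) by a factor of at least $\frac{d-2}2\big(\frac{2d}{d-2}\big)^{d/2}>7$. For $d=3$ our constant is less than $6.2$, whereas (3) with Lieb's bound for $L_{0,3}$ gives about $300$.
- For $d=2$ we have $B^2\le|\Omega|B_\infty^2$.
- For $d=1$ we have $n^*\ge A_1\ge A$, and hence $n^*\ge A_1\ln(eA_1)\ge A\ln_+\frac{eA}{2N}$.

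### What is new

Like the earlier proofs, ours estimates the growth of $n$-dimensional volumes, which amounts to bounding a trace.

For $d\ge3$, the proof in [IKZ] starts from the CLR inequality. It passes through the Birman–Schwinger principle, a trace lemma for suborthonormal families and Lieb's argument [L] to an $L^{d/(d-2)}$ bound for a density, and then applies Hölder's inequality. The shortest route I can assemble from the literature obtains that density bound from Rumin's inequality [R, F] instead. Neither route works for $d=2$.

We make two changes.

1. **No $L^p$ bound for the density and no eigenvalue estimate is used.** We integrate $\frac12(a+b)^2\le a^2+b^2$ over the region under the graph of a weight built from $f'(u)$. The main term that results is the energy of an orthonormal family, which is $n$. The trace bound is therefore affine in $n$, and for affine bounds the passage to the fractal dimension is elementary too.
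2. **In the plane, volumes are measured in a norm close to that of $H^{1/2}\times H^{-1/2}$.** The same inequality then applies. This removes the Strichartz estimate and extends the form of (3) to $d=2$, which appears to be new.

The frequency splitting in Lemma 4 is Rumin's [R]; see also Frank [F]. Letting the cutoff depend on the potential goes back to Cwikel [C]; see also [HKRV]. Up to its constant, Lemma 4 is a linear form of Rumin's inequality, and I do not claim it as a new inequality. It is proved in full below.

The separate results of [IKZ] on gradient nonlinearities, and their remark on growth beyond (2), are not treated here.

## 2. The standard reduction to a trace

We use the following special case of the volume contraction criterion [DO, T, CI]. A proof is included in the Appendix.

**Lemma 2.** *Let $a>0$ and $\nu\ge0$, and give $E$ any equivalent scalar product. Suppose that, for arbitrarily large $t$, the derivative of $S(t)$ at every point of $K$ multiplies $n$-dimensional volumes by at most $e^{at(\nu-n)}$, for all $n\ge1$. Then $\dim_FK\le\nu$.*

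Let $D$ be the square root of the Dirichlet Laplacian $-\Delta$, so that $\|D\varphi\|=\|\nabla\varphi\|$. For $y=(\varphi,\psi)$ and $y'=(\varphi',\psi')$ put

$$[y,y']=(MD\varphi,D\varphi')+(M\psi,\psi').$$

For $d\ne2$ we take $M=I$, which gives the energy scalar product. For $d=2$ we take $M=D^{-1}+\delta$ with $\delta>0$, which gives an equivalent one.

Given a matrix function $V$ and a $[\cdot,\cdot]$-orthonormal family $y_j=(\varphi_j,\psi_j)$, $1\le j\le n$, set

$$T=\sum_{j=1}^n|(V\varphi_j,M\psi_j)|.$$

**Proposition 3.** *Let $R>8B/\gamma$, $m\ge0$ and $0\le\eta<\gamma/8$. Suppose that*

$$T\le\frac{\|V\|_p}R\,(n+m)+\eta n\tag{4}$$

*for all $n$, all orthonormal families, and all $V=f'(u)$ with $(u,\partial_tu)\in K$. Then $\dim_FK\le m/(1-8\eta/\gamma)$.*

The term $\eta n$ will be needed only for $d=2$.

*Proof.* Use the coordinates $(u,\partial_tu+\frac\gamma2u)$ on $E$. This linear change does not affect dimensions. With $V=f'(u(t))$, the linearization of (1) becomes $\dot y=\mathcal Jy+\mathcal L(t)y$, where

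$$\mathcal Jy=(\psi,-D^2\varphi),\qquad \mathcal L(t)y=-\tfrac\gamma2y+\big(0,\tfrac{\gamma^2}4\varphi-V\varphi\big).$$

Since $|(\varphi,M\psi)|\le[y,y]/(2\sqrt{\lambda_1})$ and $\gamma\le2\sqrt{\lambda_1}$, we have

$$[\mathcal L(t)y,y]\le-\tfrac\gamma4[y,y]+|(V\varphi,M\psi)|.$$

The wave group $e^{t\mathcal J}$ preserves $[\cdot,\cdot]$, because $M$ is a function of $D$. Conjugating by it leaves an equation with bounded coefficients. By Liouville's formula, the logarithmic growth rate of an $n$-dimensional volume is therefore

$$\sum_{j=1}^n[\mathcal L(t)y_j,y_j]\le-\tfrac\gamma4n+T,$$

where the $y_j$ form an orthonormal basis of the evolving subspace.

As $B<\gamma R/8$, there are arbitrarily large $t$ such that $\int_0^t\|V\|_p\,d\tau\le\gamma Rt/8$ along every trajectory in $K$. For these $t$, by (4), volumes are multiplied by at most

$$\exp\Big(t\Big[\tfrac\gamma8m-\big(\tfrac\gamma8-\eta\big)n\Big]\Big).$$

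Apply Lemma 2 with $a=\gamma/8-\eta$ and $\nu=\gamma m/(8a)$. ∎

## 3. The Fourier inequality

Functions on $\Omega$ are extended by zero to $\mathbb R^d$. With the unitary Fourier transform, put

$$Q_s(\theta)=\int_{\mathbb R^d}|\xi|^s|\hat\theta(\xi)|^2\,d\xi .$$

**Lemma 4.** *Let $0<s<d$. Let $\theta_1,\dots,\theta_n\in L^2(\mathbb R^d;\mathbb R^k)$ satisfy $Q_s(\sum_jc_j\theta_j)\le|c|^2$ for all $c\in\mathbb R^n$. Then for every measurable $W\ge0$,*

$$\frac12\sum_j\int W|\theta_j|^2\,dx\le\sum_jQ_s(\theta_j)+\frac{ks\,\sigma_d}{d-s}\int W^{d/s}\,dx.$$

*Proof.* Summing over components, we may assume $k=1$. For $\tau>0$ let $P_\tau$ be the Fourier projection onto $\{|\xi|^s<\tau\}$. It preserves real functions. By Cauchy–Schwarz,

$$|P_\tau\theta(x)|^2\le\kappa(\tau)Q_s(\theta),\qquad \kappa(\tau)=\frac1{(2\pi)^d}\int_{|\xi|^s<\tau}\frac{d\xi}{|\xi|^s}=\frac{d\,\sigma_d}{d-s}\,\tau^{d/s-1}.$$

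Fix $x$ and take $\theta=\sum_jc_j\theta_j$ with $c_j=P_\tau\theta_j(x)$. This gives $|c|^4\le\kappa(\tau)|c|^2$, that is, $\sum_j|P_\tau\theta_j(x)|^2\le\kappa(\tau)$. Hence

$$\frac12\sum_j|\theta_j(x)|^2\le\sum_j|\theta_j(x)-P_\tau\theta_j(x)|^2+\kappa(\tau).$$

Integrate this over $\{(x,\tau):0<\tau<W(x)\}$. The left side becomes the left side of the claim, and $\kappa$ gives its last term. For the remaining sum, extend the integration to all $\tau>0$ and use Plancherel's theorem:

$$\int_0^\infty\|\theta_j-P_\tau\theta_j\|^2\,d\tau=\int_0^\infty\!\!\int_{|\xi|^s\ge\tau}|\hat\theta_j|^2\,d\xi\,d\tau=Q_s(\theta_j).\qquad∎$$

## 4. The main theorem: $d\ge3$

*Proof of Theorem 1(a).* We verify (4) with $M=I$ and $\eta=0$. By homogeneity we may assume $\|V\|_d=1$. Put $W=\frac12R^2|V|^2$. Then, pointwise,

$$R\,|V|\,|\varphi_j|\,|\psi_j|\le|\psi_j|^2+\tfrac12W|\varphi_j|^2.$$

Orthonormality gives $Q_2(\sum_jc_j\varphi_j)\le\|\sum_jc_jy_j\|_E^2=|c|^2$. So Lemma 4 with $s=2$ and $k=N$ yields

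$$RT\le\sum_j\big(\|\psi_j\|^2+\|\nabla\varphi_j\|^2\big)+m=n+m,\qquad m=\frac{2N\sigma_d}{d-2}\Big(\frac R{\sqrt2}\Big)^d.$$

By Proposition 3, $\dim_FK\le m$. Let $R\downarrow8B/\gamma$. ∎

## 5. Low dimensions

Lemma 4 requires $s<d$, so in the plane we cannot take $s=2$. The choice $M=D^{-1}+\delta$ lets us take $s=1$.

We need the known comparison (cf. [MN])

$$Q_1(\theta)\le(D\theta,\theta),\qquad\theta\in H^1_0(\Omega).\tag{5}$$

To prove it, minimize $\|\theta-h\|^2+t^{-2}\|\nabla h\|^2$ first over $h\in H^1(\mathbb R^d)$ and then over the smaller space $H^1_0(\Omega)$. Comparing the two minima gives

$$\int\frac{|\xi|^2}{t^2+|\xi|^2}\,|\hat\theta|^2\,d\xi\le\big(D^2(t^2+D^2)^{-1}\theta,\theta\big).$$

Now integrate over $t>0$, using $\int_0^\infty\omega^2(t^2+\omega^2)^{-1}dt=\pi\omega/2$.

*Proof of Theorem 1(b).* For $y=(\varphi,\psi)$ put $\chi=D^{-1}\psi$ and $\theta=(\varphi,\chi)\in H^1_0(\Omega;\mathbb R^{2N})$. Then

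$$[y,y]=(D\theta,\theta)+\delta\|y\|_E^2,\qquad (V\varphi,M\psi)=(V\varphi,\chi)+\delta(V\varphi,\psi).\tag{6}$$

By (5) and (6), the functions $\theta_j$ coming from an orthonormal family satisfy the hypothesis of Lemma 4 with $s=1$ and $k=2N$. In particular $Q_1(\theta_j)\le1$. We may assume $V\ne0$ and take $W=R|V|/\|V\|_2$. Since $|\varphi_j||\chi_j|\le\frac12|\theta_j|^2$ and $\sigma_2=1/(4\pi)$, the lemma gives

$$\sum_j|(V\varphi_j,\chi_j)|\le\frac{\|V\|_2}R\,(n+m),\qquad m=\frac{NR^2}{2\pi}.$$

It remains to bound the term with the factor $\delta$. By (6), $\|\varphi_j\|\le\lambda_1^{-1/4}$, while $\|\nabla\varphi_j\|$ and $\|\psi_j\|$ are at most $\delta^{-1/2}$. By (2), $\|V\|_4$ is bounded on $K$. Ladyzhenskaya's inequality $\|\varphi\|_4^2\le C\|\varphi\|\,\|\nabla\varphi\|$ therefore gives

$$\delta\,|(V\varphi_j,\psi_j)|\le\delta\,\|V\|_4\|\varphi_j\|_4\|\psi_j\|\le C_K\,\delta^{1/4},$$

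with $C_K$ independent of $\delta$, $j$ and $n$.

Thus (4) holds with $\eta=C_K\delta^{1/4}$, and for small $\delta$

$$\dim_FK\le\frac m{1-8C_K\delta^{1/4}/\gamma}.$$

The left side does not depend on $\delta$, since each of these norms is equivalent to the energy norm. Let $\delta\downarrow0$ and then $R\downarrow8B/\gamma$. ∎

On an interval, Bessel's inequality is enough.

*Proof of Theorem 1(c).* Take $M=I$ and $\eta=0$, and assume $\|V\|_\infty=1$. The eigenvalues of $D$ are $\omega=\pi k/\ell$, $k\ge1$, each of multiplicity $N$. Expand the $\varphi_j$ in orthonormal eigenfunctions. If $w$ is one of them and $Dw=\omega w$, then Bessel's inequality for the vectors $(w/\omega,0)$ and $(0,Vw)$ of $E$ gives

$$\sum_j(\varphi_j,w)^2\le\omega^{-2},\qquad\sum_j(Vw,\psi_j)^2\le1.$$

So the mode $w$ contributes at most $1/\omega$ to $T$. On the other hand, the modes with $\omega\ge R/2$ together contribute at most $\sum_j\frac2R\|D\varphi_j\|\,\|\psi_j\|\le n/R$. Hence

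$$RT\le n+\frac{N\ell R}\pi\sum_{1\le k<\ell R/(2\pi)}\frac1k\ \le\ n+\frac{N\ell R}\pi\ln_+\frac{e\ell R}{2\pi}.$$

Apply Proposition 3 and let $R\downarrow8B/\gamma$. ∎

## 6. The order in $\gamma$

Theorem 1 is now proved. For completeness we deduce the two-sided estimates of [IKZ, Corollary 5.4]. The two arguments in this section follow [IKZ].

Their hypotheses are that $f=\nabla F+f_\gamma$, where $F$ is independent of $\gamma$, $\nabla F$ satisfies (2), and

$$|f_\gamma|\le\gamma,\qquad|f_\gamma'|\le C,\qquad\nabla F(u)\cdot u\ge F(u)-C,\qquad F(u)\ge-\tfrac12(1-c_0)\lambda_1|u|^2-C$$

for some $c_0\in(0,1]$. All constants in this section are independent of $\gamma$.

**Corollary 5.** *Under these hypotheses and for small $\gamma$,*

$$\dim_F\mathscr A\le C\gamma^{-d}\quad(d\ge2),\qquad\dim_F\mathscr A\le C\gamma^{-1}\ln(1/\gamma)\quad(d=1).$$

*Suppose also that $g=0$, $f(0)=0$, and $f'(0)$ has an eigenvalue $\alpha+i\beta$, $\beta\neq0$, independent of $\gamma$. Then $\dim_F\mathscr A\ge c\gamma^{-d}$.*

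An example is $N=2$, $F=0$, $f_\gamma(u)=\frac\gamma2\big(\sin\frac{2u_2}\gamma,-\sin\frac{2u_1}\gamma\big)$.

*Proof of the upper bounds.* By Theorem 1, (2) and the Sobolev embedding, it suffices to bound $\mathscr A$ in $E$ uniformly in $\gamma$. Put $z=(u,\partial_tu)$ and

$$\Psi=\tfrac12\|z\|_E^2+\int_\Omega F(u)\,dx-(g,u)+\tfrac\gamma2(u,\partial_tu)+\tfrac{\gamma^2}4\|u\|^2.$$

Multiplying (1) by $\partial_tu+\frac\gamma2u$ gives

$$\dot\Psi+\tfrac\gamma2\Big[\|z\|_E^2+(\nabla F(u),u)-(g,u)\Big]=-\big(f_\gamma(u),\partial_tu+\tfrac\gamma2u\big)\le C\gamma\|z\|_E.$$

For small $\gamma$ the square bracket is at least $\Psi+\frac14\|z\|_E^2-C$. Hence $\dot\Psi+\frac\gamma2\Psi\le C'\gamma$. Since $\mathscr A$ is compact and $S(t)\mathscr A=\mathscr A$, Gronwall's inequality gives $\Psi\le2C'$ on $\mathscr A$. Finally, $\Psi\ge\frac{c_0}4\|z\|_E^2-C$ for small $\gamma$.

*Proof of the lower bound.* The attractor contains the local unstable manifold of the equilibrium $0$. Its dimension is the number of eigenvalues of the linearization with positive real part, counted with multiplicity [BV].

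Each Dirichlet eigenvalue $\lambda_k$ gives eigenvalues $\mu$ satisfying $\mu^2+\gamma\mu+\lambda_k+\alpha+i\beta=0$. One root has $x:=\operatorname{Re}\mu+\gamma/2>0$, and

$$x^2-\frac{\beta^2}{4x^2}=\frac{\gamma^2}4-\lambda_k-\alpha.$$

The left side increases with $x$, so $\operatorname{Re}\mu>0$ exactly when $\lambda_k<\beta^2/\gamma^2-\alpha$. Comparison with a cube inside $\Omega$ shows that at least $c\gamma^{-d}$ indices $k$ satisfy this for small $\gamma$. ∎

## Appendix: proof of Lemma 2

This is the usual covering argument [DO, CI], which is short when the exponent is affine in $n$.

Take an admissible $t$ so large that $r=e^{-at}<1/14$. Let $\Lambda$ be the derivative of $S(t)$ at a point of $K$. It multiplies $n$-dimensional volumes by at most $r^{n-\nu}$.

Let $X$ be the spectral subspace of $(\Lambda^*\Lambda)^{1/2}$ for the interval $(3r,\infty)$. Inside $X$, $n$-dimensional volumes are multiplied by at least $(3r)^n$, which forces $3^n\le r^{-\nu}$. So $X$ is finite-dimensional, and we now put $n=\dim X$.

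The image of the unit ball of $X$ is an ellipsoid $\mathcal E$ that contains the ball of radius $3r$ in $\Lambda X$. Choose a maximal $3r$-separated subset of $\mathcal E$. The open balls of radius $3r/2$ in $\Lambda X$ around its points are disjoint and lie in $\frac32\mathcal E$. So the number of points is at most

$$\frac{(3/2)^n\,r^{n-\nu}}{(3r/2)^n}=r^{-\nu}.$$

This bound also holds if $n=0$. Since $\|\Lambda|_{X^\perp}\|\le3r$, the image under $\Lambda$ of the unit ball of $E$ is covered by at most $r^{-\nu}$ balls of radius $6r$.

The map $S(t)$ is $C^1$ near the compact set $K$. So for all small $\varepsilon$, it sends each $\varepsilon$-ball centred in $K$ into a union of at most $r^{-\nu}$ balls of radius $7r\varepsilon$. Let $\mathcal N(\varepsilon)$ be the least number of $\varepsilon$-balls centred in $K$ that cover $K$. Using $S(t)K=K$, and doubling radii to move centres into $K$, we get

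$$\mathcal N(14r\varepsilon)\le r^{-\nu}\mathcal N(\varepsilon).$$

Iteration gives

$$\dim_FK=\limsup_{\varepsilon\to0}\frac{\ln\mathcal N(\varepsilon)}{\ln(1/\varepsilon)}\le\frac{\nu\,at}{at-\ln14}.$$

Let $t\to\infty$. ∎
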